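\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Symmetries of operads and Postnikov invariants.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to retracts, the homotopy types of the connected algebras of every unital operad whose spaces of operations have contractible components. The answer depends exactly on the prime orders of the symmetries of its operations and of its components. At a single prime just three classes occur: $H$-spaces, retracts of infinite loop spaces, and products of Eilenberg--Mac Lane spaces. For symmetric operations without units we prove a nilpotence theorem.

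\medskip
2020 Math. Subj. Class. 55P48, 55P45, 55S15, 55S45, 18M60
\end{abstract}

\section{Introduction.}

Slices were introduced by Batanin \cite{Bat} to isolate the structure which a higher operad puts on the cells of one dimension. They are symmetric operads in sets. Batanin related the presheaf property of computads to the preservation of connected limits by the slices, and he conjectured that the slices also decide which notions of $n$-category are as general as the weak one. Slices were studied further in \cite{Gr}, and a related presheaf criterion appears in \cite{Hen}.

The reason offered in \cite[Section 3]{Bat} for these conjectures is a heuristic principle: a symmetric operad on which the symmetric groups do not act freely should have homotopically degenerate algebras, for instance algebras with missing Postnikov invariants. This leaves a basic question. Given an algebraic theory, in which some laws are strict and the others hold up to coherent homotopy, which homotopy types does it see?

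The closest earlier results we know treat three particular theories. James showed that the connected retracts of loop spaces are the $H$-spaces \cite{Jam}. Connected $E_\infty$-algebras are infinite loop spaces \cite{May}. Connected commutative monoids are products of Eilenberg--Mac Lane spaces, by the theorem of Moore and Dold--Thom \cite{DT}.

In this paper we answer the question for all unital operads $P$ in which every component of every space $P(k)$ is contractible. This covers operads in sets, contractible operads, and all the partial strictifications between them. Let $S(P)$ be the set of primes $p$ such that some operation is fixed by a permutation of order $p$, and let $T(P)$ be the corresponding set for components. We show that the class of retracts of connected $P$-algebras determines the pair $S(P)\subseteq T(P)$ and is determined by it, and we describe this class (Theorem \ref{main}). No finiteness assumptions are made. Locally at $p$ the class consists of
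\begin{itemize}
\item all $H$-spaces, if $p\notin T(P)$;
\item the retracts of infinite loop spaces, if $p\in T(P)\setminus S(P)$;
\item the products of Eilenberg--Mac Lane spaces, if $p\in S(P)$.
\end{itemize}
So the three classical answers are the only possible ones (Theorem \ref{tri}). Passing to retracts is natural here, since the vanishing of Whitehead products or of all Postnikov invariants is inherited by retracts.

It follows that Batanin's principle holds in an all-or-nothing form. One operation with a symmetry of order $p$ kills every Postnikov invariant at $p$, whatever the other laws are. An operad in sets without such an operation imposes no restriction at $p$ beyond the existence of a multiplication. As an application we classify the $p$-local spaces which have a mean in the sense of Eckmann \cite{Eck,EGH}. In the last section we drop the units and show that symmetric operations still kill Postnikov invariants after a bounded number of iterations. These results concern one slice at a time, and we do not settle the conjectures of \cite{Bat} about $n$-categories.

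The main tool is a Sylow theorem for lifting maps into an $H$-space (Lemma \ref{sylow}). Its algebraic core is the stable element argument of \cite[Chapter XII]{CE}. The use of wreath products to build transfers goes back to \cite{KP}, and our extension formula is of the kind used by Dold \cite{D2}.

\section{Operads and products.}

A space is a simplicial set. Retracts and left inverses are understood in the homotopy category. A connected space is {\it $p$-local} if it is simple and its homotopy groups are $\Z_{(p)}$-modules. A {\it GEM} is a space weakly equivalent to $\prod_{m\ge1}K(\pi_m,m)$ with all $\pi_m$ abelian. A connected space is a GEM if and only if all its Hurewicz maps are split injective, because the splittings give a map to such a product. In particular, a retract of a GEM is a GEM.

\begin{defin}
A symmetric operad $P$ in spaces is unital if $P(0)$ is a point, $P(1)$ is connected and $P(2)$ is not empty. It is coherent if, in addition, every component of every $P(k)$ is weakly contractible.

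We write $S(P)$ for the set of primes $p$ such that a vertex of some $P(k)$ is fixed by a permutation of order $p$, and we put $T(P)=S(\pi_0P)$. We write $\C(P)$ for the class of retracts of connected $P$-algebras.
\end{defin}

Clearly $S(P)\subseteq T(P)$. A permutation which fixes a simplex fixes its vertices. So for $p\notin S(P)$ the $p$-subgroups of $\Sigma_k$ act freely on $P(k)$.

Let $C_p$ be the cyclic group of prime order $p$, and let $E$ be either a point or the free contractible $C_p$-space $EC_p$. For a connected space $X$ with base point $e$ we have the map
$$X\longrightarrow (E\times X^p)/C_p,\qquad x\mapsto[w;x,e,\ldots,e],$$
where $w$ is a vertex of $E$. We call it the {\it axis}.

\begin{defin}
A left inverse of the axis is called a strict $p$-product on $X$ if $E$ is a point, and a weak $p$-product if $E=EC_p$.
\end{defin}

No associativity is required. Weak products are essentially the structures used to define homology operations in \cite{KA,DL}. A strict product gives a weak one. Either makes $X$ an $H$-space, by setting all but two variables equal to $e$.

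Both constructions $(E\times X^p)/C_p$ preserve weak equivalences, since after realisation they are continuous functors. Hence products pass to retracts. The functor $X^p/C_p$ also preserves $\Z_{(p)}$-homology equivalences \cite{D1}. Indeed, such a map induces a homotopy equivalence of free simplicial $\Z_{(p)}$-modules, and $\Z_{(p)}[X^p/C_p]$ is obtained from $\Z_{(p)}[X]$ by applying a functor degreewise. Hence a strict $p$-product on $X$ induces one on the localisation $X_{(p)}$.

\begin{example}
Every operad in sets with one constant, one unary operation and at least one binary operation is coherent, and has $S=T$. For monoids, and for the double monoids with common unit which form the second slice of the Gray operad \cite{Bat}, this set is empty. For commutative monoids it contains all primes.
\end{example}

\begin{example}
A unital operad with all $P(k)$ contractible is coherent, and $T(P)$ contains all primes. It is an $E_\infty$-operad exactly when $S(P)$ is empty.
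\end{example}

\begin{example}\label{all}
Every pair of sets of primes $S\subseteq T$ comes from a coherent operad. Put $E_p=*$ for $p\in S$ and $E_p=EC_p$ for $p\in T\setminus S$. Consider pointed spaces with a unital binary multiplication and, for each $p\in T$, a $C_p$-invariant map $E_p\times X^p\to X$ sending every $(w;x,e,\ldots,e)$ to $x$.

The operations of this theory are trees with numbered leaves. Each vertex has at least two inputs and is labelled by a generating operation, possibly with some variables set equal to $e$. The components are products of spaces $E_p$. If a permutation of prime order $\ell$ preserves a component, then it fixes some vertex of the tree and moves the inputs of that vertex. The label there must be the generator of arity $\ell\in T$ with all its variables present. This label can itself be fixed only if $\ell\in S$.
\end{example}

\begin{lemma}\label{nec}
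Let $P$ be unital and $X\in\C(P)$. Then $X$ is an $H$-space with a strict $p$-product for every $p\in S(P)$. If $P$ is coherent, then $X$ also has a weak $p$-product for every $p\in T(P)$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a connected $P$-algebra, pointed by the constant. All unary operations act by maps homotopic to the identity, so any binary operation makes $X$ an $H$-space.

Suppose that a permutation of order $p$ preserves a vertex or a component of $P(k)$. Substitute the constant for all variables outside one of its $p$-cycles. We obtain a $C_p$-invariant vertex or component $W$ of $P(p)$. A vertex gives a strict product. A contractible component gives a weak product
$$(EC_p\times X^p)/C_p\xleftarrow{\ \simeq\ }(EC_p\times W\times X^p)/C_p\longrightarrow X.\qedhere$$
\end{proof}

\section{Liftings and transfers.}

Here we prove the extension lemma on which the classification rests. Throughout the section $X$ is a connected $H$-space. We model it by a Kan complex with a single vertex $e$ and a multiplication $x\cdot y$ for which $e$ is a strict unit. Put $\pi_m=\pi_mX$. Call a prime {\it active} if it fails to act bijectively on some $\pi_m$. Let $\Lambda\subseteq\mathbb Q$ be the ring generated by the inverses of the other primes.

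We use the Moore--Postnikov tower \cite[\S8]{MayS}. Thus $X_m$ is obtained from $X$ by identifying simplices with the same $m$-skeleton. This construction preserves products, the maps $X\to X_m\to X_{m-1}$ are Kan fibrations, $X_0$ is a point and $X=\lim X_m$. The fibre $X\cov m$ of $X\to X_{m-1}$ consists of the simplices with trivial $(m-1)$-skeleton. It is closed under multiplication and has a fundamental class $\iota\in H^m(X\cov m,e;\pi_m)$.

Let $A\subseteq B$ be spaces, with $A$ possibly empty. Let $g:B\to X_{m-1}$ be a map and let $a:A\to X$ be a lift of $g|_A$. We consider lifts of $g$ which agree with $a$ on $A$, up to vertical homotopy relative to $A$. Since $X$ is simple, there is one obstruction to lifting $g$ to $X_m$, and it lies in $H^{m+1}(B,A;\pi_m)$. If it vanishes, the lifts form a torsor over $H^m(B,A;\pi_m)$, and we write $d(-,-)$ for the difference of two of them. For lifts to $X$, the same symbol denotes the difference of their images in $X_m$.

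\begin{defin}
A map $B\to X_m$ which agrees with $a$ on $A$ is good if it lifts to a map $B\to X$ extending $a$. A class in $H^m(B,A;\pi_m)$ is realisable if it has the form $h^*\iota$ for some $h:(B,A)\to(X\cov m,e)$. The set of realisable classes is denoted by $R^m(B,A)$.
\end{defin}

Good maps and realisable classes are preserved by pullback. If $f:B\to X$ lifts $g$ and $h$ is as in the definition, then $f\cdot h$ also lifts $g$, and
\begin{equation}\label{diff}
d(f,f\cdot h)=h^*\iota .
\end{equation}
Indeed, the left side is pulled back from the group $H^m(X\times X\cov m,X\times e;\pi_m)$. This group restricts isomorphically to $e\times X\cov m$, and there the difference is $\iota$.

\begin{lemma}\label{coset}
The set $R^m(B,A)$ is a $\Lambda$-submodule of $H^m(B,A;\pi_m)$. If $g:B\to X_{m-1}$ is good, then its good lifts to $X_m$ form a coset of $R^m(B,A)$.
\end{lemma}

\begin{proof}
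The shear maps of the connected $H$-space $X\cov m$ are weak equivalences. So is the $\ell$-th power map, with any bracketing, if $\ell$ is not active. Hence homotopy classes of maps into $X\cov m$ have products, quotients and $\ell$-th roots. This proves the first claim.

Let $f:B\to X$ be a lift of $g$ extending $a$. The map $(b,y)\mapsto(b,f(b)\cdot y)$ from $B\times X\cov m$ to $B\times_{X_{m-1}}X$ is a map of Kan fibrations over $B$. It is the identity on the fibre over each vertex, and it takes the constant section to $f$. So every lift of $g$ to $X$ extending $a$ is vertically homotopic, relative to $A$, to some $f\cdot h$. Now apply (\ref{diff}).
\end{proof}

Let a finite group $G$ act on a pair of spaces $Z_0\subseteq Z$. For $H\subseteq G$, the cochains of $(Z/H,Z_0/H)$ are the $H$-invariant cochains of $(Z,Z_0)$. Summation over cosets therefore defines transfers $\tr_K^H$ in cohomology, whether or not the action is free. Together with the restrictions $\res^H_K$ and the conjugations they satisfy the double coset formula, and $\tr_K^H\res^H_K$ is multiplication by $[H:K]$. We abbreviate $R^m(Z/H,Z_0/H)$ to $R^m(H)$.

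\begin{defin}
The action of $G$ on $Z$ is admissible if, for every active prime $p$ dividing $|G|$, either $X$ has a strict $p$-product, or $X$ has a weak $p$-product and the $p$-subgroups of $G$ act freely on $Z$.
\end{defin}

Let $\F$ consist of the trivial subgroup of $G$ and of its $p$-subgroups for all active $p$.

\begin{lemma}\label{cyc}
If the action is admissible and $K\subseteq H\in\F$, then $\tr_K^H R^m(K)\subseteq R^m(H)$.
\end{lemma}

\begin{proof}
Since $H$ is a $p$-group, we may assume that $K$ is normal of index $p$. Identify $H/K$ with $C_p$ and choose a generator $\sigma$. Take $E=*$ if $X$ has a strict $p$-product and $E=EC_p$ otherwise, and let $\mu$ be the product.

We may assume that $\mu$ is constant on $E/C_p=(E\times e^p)/C_p$. Indeed, let $r$ be the retraction of $(E\times X^p)/C_p$ onto this subspace. Since the shear map of $X$ is an equivalence, there is a map $\mu'$ with $\mu'\cdot\mu r\simeq\mu$. It is again a product, and it is null on $E/C_p$. So $\mu$ is defined on $D(X)$, where
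$$D(Y)=(E_+\wedge Y^p)/C_p$$
and $Y^p$ is the cartesian power.

Put $Y=X\cov m$. The space $D(Y)$ is $(m-1)$-connected, and $H_m(Y^p)\to H_m(D(Y))$ is onto. For $E=EC_p$ this is a general property of pointed homotopy orbits. For $E=*$ it holds because $Y^p\to D(Y)$ is a surjection of spaces with trivial $(m-1)$-skeleta. As $C_p$ permutes the summands of $H_m(Y^p)=H_m(Y)^p$ transitively, the axis $Y\to D(Y)$ is onto on $H_m$, and so injective on $H^m$.

By connectivity, the composite $D(Y)\to D(X)\to X$ lifts up to homotopy to a pointed map $\nu:D(Y)\to Y$. The classes $\nu^*\iota$ and $\tr_1^{C_p}(\mathrm{pr}_1^*\iota)$ both restrict to $\iota$ on the axis, so they are equal.

Now let $V=(Z/Z_0)/K$, where $Z/\emptyset=Z_+$, and let $h:V\to Y$ be pointed. The equivariant map $(h,h\sigma,\ldots,h\sigma^{p-1}):V\to Y^p$ gives
$$V/C_p\longleftarrow(E_+\wedge V)/C_p\longrightarrow D(Y)\xrightarrow{\ \nu\ }Y .$$
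The first arrow is a weak equivalence, because either $E=*$ or $C_p$ acts freely on $V$ away from the base point. By naturality of the transfer, the resulting map $V/C_p\to Y$ realises $\tr_K^H(h^*\iota)$.
\end{proof}

\begin{lemma}\label{sylow}
Suppose that the action is admissible. Let $a:Z_0/G\to X$ be a map, and let $g:Z/G\to X_{m-1}$ agree with $a$ on $Z_0/G$. If the pullback of $g$ to $Z/H$ is good for every $H\in\F$, then $g$ is good.
\end{lemma}

\begin{proof}
We construct a lift of $g$ to $X_m$ which satisfies the same hypothesis. Repeating the construction then gives a lift to $X=\lim X_m$ extending $a$.

By Sylow's theorem there are $H_i\in\F$ and $n_i\in\Lambda$ such that
$$\sum_i n_i[G:H_i]=1 .$$
The obstruction $o$ to lifting $g$ restricts to zero on each $Z/H_i$, so $o=\sum n_i\,\tr_{H_i}^G\res^G_{H_i}o=0$. Choose a lift $g'$ to $X_m$.

For $H\in\F$, Lemma \ref{coset} shows that the good lifts over $Z/H$ are those in a coset $g'+c_H+R^m(H)$. Good lifts pull back to good lifts. Hence the classes $c_H$ are compatible with restriction and conjugation modulo realisable classes. Put
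$$c=\sum_i n_i\,\tr_{H_i}^G c_{H_i}.$$
Fix $H\in\F$. For $x\in H\backslash G/H_i$ write $K_{i,x}=H\cap xH_ix^{-1}$. By the double coset formula and Lemma \ref{cyc}, we have modulo $R^m(H)$
\begin{align*}
\res^G_H c&=\sum_{i,x}n_i\,\tr_{K_{i,x}}^H\res_{K_{i,x}}(x\,c_{H_i})
\equiv\sum_{i,x}n_i\,\tr_{K_{i,x}}^H\res_{K_{i,x}}c_H\\
&=\sum_{i,x}n_i[H:K_{i,x}]\,c_H=\sum_i n_i[G:H_i]\,c_H=c_H .
\end{align*}
So the lift $g'+c$ is good over every $Z/H$ with $H\in\F$.
\end{proof}

\begin{lemma}\label{transfer}
If the action is admissible, then $\tr_K^GR^m(K)\subseteq R^m(G)$ for every subgroup $K$ of $G$.
\end{lemma}

\begin{proof}
Let $c\in\tr_K^GR^m(K)$. By the double coset formula and Lemma \ref{cyc}, the restriction of $c$ to each $H\in\F$ is realisable. Represent $c$ by a map $g$ from $Z/G$ to the fibre $K(\pi_m,m)$ of $X_m\to X_{m-1}$, constant on $Z_0/G$. Take $a$ to be constant. A map into this fibre is good exactly when its class is realisable. So Lemma \ref{sylow}, applied to $g:Z/G\to X_m$, gives the result.
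\end{proof}

Let $X^{[k]}\subseteq X^k$ be the subspace in which at least one coordinate is $e$.

\begin{lemma}\label{ext}
Let $G\subseteq\Sigma_k$ act on a space $W$, and suppose that the diagonal action on $W\times X^k$ is admissible. Then every map $a:(W\times X^{[k]})/G\to X$ extends over $(W\times X^k)/G$.
\end{lemma}

\begin{proof}
Put $Z=W\times X^k$ and $Z'=W\times X^{[k]}$. In this proof all cohomology groups are absolute. We first show that the restriction $R^m(Z/G)\to R^m(Z'/G)$ is onto.

For a nonempty subset $I\subseteq\{1,\ldots,k\}$ let $\varepsilon_I:Z\to Z'$ replace the coordinates in $I$ by $e$. For a $G$-invariant cocycle $c$ on $Z'$ put
$$\widetilde c=\sum_{I\ne\emptyset}(-1)^{|I|+1}\varepsilon_I^*c .$$
On a simplex whose $i$-th coordinate is $e$, the terms for $I$ and $I\cup\{i\}$ cancel whenever $i\notin I$. Only the term for $\{i\}$ is left, so $\widetilde c$ extends $c$. Collecting the subsets into orbits, with stabilisers $G_I$, we get
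$$\widetilde c=\sum_{[I]}(-1)^{|I|+1}\tr_{G_I}^G(\varepsilon_I^*c).$$
If the class of $c$ is realisable, so is its pullback along $\varepsilon_I:Z/G_I\to Z'/G$. Lemma \ref{transfer}, for the pair $(Z,\emptyset)$, shows that the class of $\widetilde c$ is realisable.

We now construct compatible maps $g_m:Z/G\to X_m$ which agree with $a$ on $Z'/G$ and have some lift to $X$. This lift need not extend $a$. Start with the constant map $g_0$. Given $g_{m-1}$ with a lift $f$, the class $d(f|_{Z'/G},a)$ is realisable by Lemma \ref{coset}. It is therefore the restriction of $h^*\iota$ for some $h:Z/G\to X\cov m$. By (\ref{diff}), the images of $f\cdot h$ and $a$ in $X_m$ are vertically homotopic over $Z'/G$. Extend this homotopy vertically over $Z/G$, and let $g_m$ be its end. It lifts to $X$ because $X\to X_m$ is a fibration. The limit of the maps $g_m$ is the required extension.
\end{proof}

\section{Operads and Postnikov invariants.}

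\begin{theorem}\label{main}
Let $P$ be a coherent operad and $X$ a connected space. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is a retract of a connected $P$-algebra;
\item[\rm(ii)] $X$ is an $H$-space which has a strict $p$-product for every $p\in S(P)$ and a weak $p$-product for every $p\in T(P)$.
\end{itemize}
The implication from {\rm(ii)} to {\rm(i)} holds for every unital operad, and it needs the products only at the primes which are active for $X$.
\end{theorem}

\begin{proof}
Lemma \ref{nec} shows that (i) implies (ii). Assume (ii) at the active primes, and model $X$ as in the previous section. Let $PX$ be the free $P$-algebra on the pointed space $X$ \cite[\S2]{May}. It has a single vertex, so it is connected.

Every simplex of $PX$ has a unique expression $[w;x_1,\ldots,x_k]\in(P(k)\times X^k)/\Sigma_k$ in which no $x_i$ is $e$. Let $F_n$ consist of the simplices with $k\le n$. Then $F_1=P(1)_+\wedge X$, and there are pushouts
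$$F_k=F_{k-1}\cup_{(P(k)\times X^{[k]})/\Sigma_k}(P(k)\times X^k)/\Sigma_k .$$
The projection $F_1\to X$ is a retraction. We extend it over each $F_k$ in turn.

The space $(P(k)\times X^k)/\Sigma_k$ is a disjoint union of spaces $(W\times X^k)/G$, where $W$ is a component of $P(k)$ and $G$ is its stabiliser. Every prime $p$ dividing $|G|$ belongs to $T(P)$. If it does not belong to $S(P)$, the $p$-subgroups of $G$ act freely on $W$. Hence the action is admissible, and Lemma \ref{ext} provides the extension. In the colimit we obtain a retraction $PX\to X$.
\end{proof}

\begin{cor}\label{gem}
A connected space is a GEM if and only if it has a strict $p$-product for every prime $p$. If a connected space has a strict $p$-product for one prime $p$, then its $p$-localisation is a GEM.
\end{cor}

\begin{proof}
A connected commutative monoid is a GEM \cite{DT}, and every GEM is equivalent to a simplicial abelian group. So for the operad of commutative monoids $\C(P)$ is the class of GEMs. Apply the theorem to this operad. For the second statement, recall that $X_{(p)}$ inherits the product and has no active prime other than $p$.
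\end{proof}

\begin{theorem}\label{tri}
Let $P$ be a coherent operad and $X$ a connected $p$-local space.
\begin{itemize}
\item If $p\notin T(P)$, then $X\in\C(P)$ if and only if $X$ is an $H$-space.
\item If $p\in T(P)\setminus S(P)$, then $X\in\C(P)$ if and only if $X$ is a retract of an infinite loop space.
\item If $p\in S(P)$, then $X\in\C(P)$ if and only if $X$ is a GEM.
\end{itemize}
\end{theorem}

\begin{proof}
Only $p$ can be active. By Theorem \ref{main}, in the three cases $X\in\C(P)$ means respectively that $X$ is an $H$-space, has a weak $p$-product, or has a strict $p$-product. In the second case we may therefore replace $P$ by an $E_\infty$-operad, whose connected algebras are the connected infinite loop spaces up to equivalence \cite{May}. The third case is Corollary \ref{gem}.
\end{proof}

The three classes are different at every prime. We use the following facts from \cite{Toda}. The group $\pi_{2p}S^3$ contains a stably nonzero element of order $p$. Its image in the infinite loop space $QS^3=\Omega^\infty\Sigma^\infty S^3$ is nonzero and has zero Hurewicz image. Hence neither $S^3_{(p)}$ nor $(QS^3)_{(p)}$ is a GEM. Further, $\pi_*S^3$ contains a stably zero element of order $p$, in degree $4p-3$ for odd $p$ and in degree $7$ for $p=2$. Stabilisation is injective on the homotopy groups of a retract of an infinite loop space. So the $H$-space $S^3_{(p)}$ is not such a retract.

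\begin{cor}
For coherent operads $P$ and $P'$ we have $\C(P)\subseteq\C(P')$ if and only if $S(P)\supseteq S(P')$ and $T(P)\supseteq T(P')$. The classes $\C(P)$ correspond bijectively to the pairs of sets of primes $S\subseteq T$.
\end{cor}

\begin{proof}
The two inclusions are sufficient by Theorem \ref{main}. They are necessary because $S^3_{(p)}\in\C(P)$ exactly when $p\notin T(P)$, and $(QS^3)_{(p)}\in\C(P)$ exactly when $p\notin S(P)$. All pairs occur by Example \ref{all}.
\end{proof}

The next statement is the precise form of Batanin's principle. It does not assume coherence.

\begin{cor}\label{principle}
Let $P$ be a unital operad. The $p$-localisations of all connected $P$-algebras are GEMs if and only if some operation of $P$ is fixed by a permutation of order $p$.
\end{cor}

\begin{proof}
If $p\in S(P)$, apply Lemma \ref{nec} and Corollary \ref{gem}. Otherwise, the last sentence of Theorem \ref{main} shows that $(QS^3)_{(p)}$ is a retract of a connected $P$-algebra, and hence of its localisation.
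\end{proof}

The property of slices on which the presheaf theorem of \cite{Bat} rests is the preservation of connected limits. It now has a homotopical description.

\begin{cor}
For a unital operad $P$ in sets the following are equivalent:
\begin{itemize}
\item[\rm(i)] the monad $B\mapsto\coprod_kP(k)\times_{\Sigma_k}B^k$ preserves connected limits;
\item[\rm(ii)] all the groups $\Sigma_k$ act freely;
\item[\rm(iii)] every connected $H$-space is a retract of a connected $P$-algebra;
\item[\rm(iv)] $S^3$ is a retract of a connected $P$-algebra.
\end{itemize}
\end{cor}

\begin{proof}
If the actions are free, the functor is a coproduct of representables, so it preserves connected limits \cite{CJ}. Suppose that $\sigma\ne1$ fixes $w\in P(k)$, and take $B=\{1,\ldots,k\}$. The element $[w;1,\ldots,k]$ is fixed by the map induced by $\sigma:B\to B$, but it does not come from the equaliser of $\sigma$ and the identity. So (i) is equivalent to (ii). Theorem \ref{main} shows that (ii) implies (iii), which implies (iv). Finally (iv) implies (ii) by Corollary \ref{principle}.
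\end{proof}

Recall that an {\it $n$-mean} on $X$, for $n\ge2$, is a left inverse of the diagonal $X\to X^n/\Sigma_n$. Eckmann \cite{Eck} showed that the homotopy groups of a connected space with an $n$-mean are $\Z[1/n]$-modules, on which the mean induces the average.

\begin{cor}
Let $X$ be connected and $p$-local. If $p>n$, then $X$ has an $n$-mean if and only if it is an $H$-space. If $p\le n$, then $X$ has an $n$-mean if and only if it is a GEM whose homotopy groups are $\Z[1/n]$-modules.
\end{cor}

\begin{proof}
Let $\mu$ be a mean. The map $u(x)=\mu[x,e,\ldots,e]$ induces $1/n$ on homotopy groups, so it is an equivalence. Restricting $u^{-1}\mu$ to two variables gives an $H$-structure. For $p\le n$, restricting it to $p$ variables gives a strict $p$-product, and Corollary \ref{gem} applies.

Conversely, a simplicial $\Z[1/n]$-module has the arithmetic mean. If $X$ is an $H$-space and $p>n$, the action of $\Sigma_k$ on $X^k$ is admissible for $k\le n$. Lemma \ref{ext} extends the identity of $X$ successively over $X^2/\Sigma_2,\ldots,X^n/\Sigma_n$. The composite of the result with the diagonal induces multiplication by $n$, so it is an equivalence.
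\end{proof}

\section{Operations without units.}

Call a map $u:X\to X'$ of connected spaces {\it $p$-cyclic} if it extends up to homotopy over the axis $X\to X^p/C_p$. Any operation which is invariant under a permutation of order $p$, in any algebraic structure, gives such a map: keep one variable which is moved by the permutation and set the others equal to the base point. Corollary \ref{gem} concerns the case in which the identity is $p$-cyclic. In general we have the following nilpotence theorem.

\begin{theorem}\label{nil}
Let $m\ge1$ and $N=2^{m-1}(m+2)$. Any composite of $N$ $p$-cyclic maps between connected $p$-local spaces with no homotopy above degree $m$ factors up to homotopy through a GEM.
\end{theorem}

\begin{proof}
Model the spaces by Kan complexes with one vertex, and choose strict extensions $\mu:X^p/C_p\to X'$ of the given maps. We call each given map a {\it step}, and we write $u$ for any composite of steps. Put $x\cdot y=\mu[x,y,e,\ldots,e]$, so that $x\cdot e=e\cdot x=u(x)$. For $f:B\to X$ and $h:B\to X\cov i$, the maps $uf$ and $f\cdot h$ agree in $X'_{i-1}$, and the proof of (\ref{diff}) gives
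\begin{equation}\label{diff2}
d(uf,f\cdot h)=u_*(h^*\iota).
\end{equation}

Define $a_m=0$ and $a_j=m+\sum_{i=j+1}^m(a_i+1)$ for $1\le j<m$. We prove the following by descending induction on $j$.

\smallskip\noindent
$(*)_j$\quad{\it For every composite $u:X\to Y$ of $a_j$ steps there is a map $K(\pi_jX,j)\to Y\cov j$ which induces $u_*$ on $\pi_j$.}

\smallskip
In particular, any class of degree $j$ with coefficients in $\pi_jX$ becomes realisable after $a_j$ steps. The statement $(*)_m$ holds because $X\cov m$ is a $K(\pi_mX,m)$. Let $j<m$. The maps $\mu$ restrict to the subspaces $X\cov j$, so we may assume that all our spaces have trivial $(j-1)$-skeleton.

Choose a space $M$ with trivial $(j-1)$-skeleton and with reduced homology concentrated in degree $j$, and a map $M\to X$ which is an isomorphism on $H_j$. Such a map is built from a free resolution of the abelian group $\pi_jX$, also when $j=1$. Let $B$ be obtained from $M$ by applying $(-)^p/C_p$ exactly $m$ times. Then $B=M^{p^m}/G$, where $G$ is a Sylow $p$-subgroup of $\Sigma_{p^m}$. The infinite symmetric product $K=SP^\infty M$ is a $K(\pi_jX,j)$ by \cite{DT}. The map
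$$q:B\longrightarrow M^{p^m}/\Sigma_{p^m}\longrightarrow K$$
is injective on cohomology with $p$-local coefficients in degrees at most $m+1$. For the first arrow this follows from the transfer. For the second, the inclusion $M^n/\Sigma_n\to SP^\infty M$ is a homology isomorphism in degrees below $n$ \cite[\S22]{St}, and $p^m>m+1$.

Iterating the maps $\mu$ gives $f:B\to Y$, where $Y$ is the space reached after $m$ steps. Let $g:K\to Y_j$ induce $u_*$ on $\pi_j$. As in Lemma \ref{cyc}, the axis $M\to B$ is injective on $H^j$. Hence $f$ lifts $gq$ up to homotopy.

Suppose now that, for some $i$ with $j<i\le m$ and some space $Y$ in the sequence, we have $g:K\to Y_{i-1}$ and a lift $f:B\to Y$ of $gq$. The obstruction to lifting $g$ to $Y_i$ is killed by $q^*$, so there is a lift $g'$. After $a_i$ steps, the difference from $f$ to $g'q$ is realised by a map $h$. After one more step, (\ref{diff2}) shows that $(uf)\cdot h$ lifts the image of $g'q$ up to homotopy. We lift this homotopy and continue with $i+1$. At $i=m$ we have used $a_j$ steps in all, and we obtain $(*)_j$.

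Finally, let $X$ be the first space of the sequence. Suppose that the composite $u:X\to Y$ agrees in $Y_{i-1}$, up to homotopy, with a map
$$X\xrightarrow{\ \alpha\ }L\xrightarrow{\ \beta\ }Y$$
in which $L$ is a GEM. For $i=1$ we can take $L=*$. Lift the homotopy, and let $c:X\to K(\pi_iY,i)$ represent the difference from $\beta\alpha$ to $u$. After $a_i$ further steps, $(*)_i$ gives a map $s$ defined on $K(\pi_iY,i)$. Replace $L$ by $L\times K(\pi_iY,i)$, replace $\alpha$ by $(\alpha,c)$, and replace $\beta$ by $(u\beta)\cdot s$, which uses one more step. By (\ref{diff2}), the new maps agree at the $i$-th Postnikov stage.

After $i=m$ we have the required factorisation. The number of steps used is $\sum_{i=1}^m(a_i+1)=2^{m-1}(m+2)-(m+1)$, which is less than $N$.
\end{proof}

The Dold--Thom theorem says that a homotopy class of $X$ has zero Hurewicz image exactly when it dies in $X^n/\Sigma_n$ for large $n$. Locally at $p$, a Sylow subgroup of $\Sigma_n$ is enough.

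\begin{cor}
Let $X$ be simply connected, let $N=2^{m-1}(m+2)$, and let $G$ be a Sylow $p$-subgroup of $\Sigma_{p^N}$. An element of $\pi_m(X)\otimes\Z_{(p)}$ has zero Hurewicz image if and only if it maps to zero in $\pi_m(X^{p^N}/G)\otimes\Z_{(p)}$.
\end{cor}

\begin{proof}
The map $X\to X^{p^N}/G$ is a composite of $N$ axes between simply connected spaces. These maps are $p$-cyclic. They remain so after localisation, because $(-)^p/C_p$ preserves $\Z_{(p)}$-homology equivalences. They remain so after passing to the $m$-th Postnikov stage, because this preserves products. By Theorem \ref{nil} the resulting composite factors through a GEM, so it kills the kernel of the Hurewicz map. Conversely, the Hurewicz map is induced by $X\to X^{p^N}/G\to SP^\infty X$.
\end{proof}

\end{document}
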